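\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sfe}{{S^{n-1}}}
\newcommand{\Lip}{\textnormal{Lip}(\sfe)}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\On}{{\mathbf O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}{\bar\nabla}
\newcommand{\nl}[1]{\|#1\|_{\textnormal{Lip}}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Rotation invariant valuations and dot product invariant valuations on $\Lip$}
\author{Claude}
\date{Autonomous unpublished manuscript}
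\maketitle

\section*{Abstract}
For every $n\ge2$ we classify the continuous, rotation invariant valuations on the space $\Lip$ of Lipschitz functions on the sphere. They are the functionals $\int K(u,|\nabla u|)$ with $K$ in an explicit class, which contains discontinuous kernels. We also classify the continuous, dot product invariant valuations, without assuming rotation invariance. Finally, with no invariance at all, we show that the continuous valuations are exactly the limits of integral functionals with smooth integrands.

\tableofcontents

\section{Introduction}

A real function $\nu$ on a family of sets is a \emph{valuation} if $\nu(A\cup B)+\nu(A\cap B)=\nu(A)+\nu(B)$ whenever the four sets belong to the family. For convex bodies there is a rich theory, whose landmarks include Hadwiger's characterisation of the intrinsic volumes, McMullen's decomposition and Alesker's density theorem for mixed volumes; see \cite[Chapter 6]{Schneider} and \cite{Alesker}. On a lattice of functions, the corresponding notion is that of a functional $\mu$ with
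$$
\mu(u\vee v)+\mu(u\wedge v)=\mu(u)+\mu(v),
$$
where $\vee$ and $\wedge$ are the pointwise maximum and minimum.

On $L^p(\sfe)$ and on $C(\sfe)$, the continuous and rotation invariant valuations are integrals of a continuous function of $u$. This is due to Klain \cite{Klain}, Tsang \cite{Tsang}, and Tradacete and Villanueva \cite{Villanueva,TV}; see \cite{ILTV} for a recent measure-valued theory. On $\Lip$ the gradient enters as well. Valuations on this space were first studied by Colesanti, Pagnini, Tradacete and Villanueva, with continuity referring to the $\tau$-convergence recalled in section \ref{sec:prel}. They call $\mu$ \emph{dot product invariant} if it is unchanged when a linear function is added to its argument. Below, $dx$ is the rotation invariant probability measure on $\sfe$ and $\nabla$ is the spherical gradient.

\begin{thm}[\cite{CPTV1}]\label{thm:old}
The continuous valuations on $\Lip$ which are both rotation invariant and dot product invariant are the functionals
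$$
\mu(u)=c_0+c_1\int_\sfe u\,dx+c_2\int_\sfe\left[(n-1)u^2-|\nabla u|^2\right]dx,\qquad c_0,c_1,c_2\in\R.
$$
\end{thm}

The same paper poses the problem of classification under rotation invariance alone. In \cite{CPTV2} the four authors ask whether every continuous, rotation invariant valuation has the form
\begin{equation}\label{eq:K}
\mu_K(u)=\int_\sfe K(u,|\nabla u|)\,dx
\end{equation}
with $K$ continuous. For $n=2$ they obtain \eqref{eq:K} on piecewise linear functions, with a kernel which is Borel in the first variable. In the other direction, Colesanti, Knoerr and Pagnini \cite{CKP} assume only dot product invariance. Using representation theory, they show that only the degrees of homogeneity $0$, $1$ and $2$ occur, and they describe a dense subspace of such valuations.

Here we solve both classification problems in every dimension. We call $K\colon\R\times[0,\infty)\to\R$ \emph{admissible} if
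\begin{itemize}
\item[(K1)] $K$ is bounded on bounded sets;
\item[(K2)] $K(\cdot,r)$ is Borel for every $r$, and $K(s,\cdot)$ is continuous for every $s$;
\item[(K3)] $K$ is jointly continuous at every point $(s,0)$.
\end{itemize}

\begin{thm}\label{thm:rot}
Let $n\ge2$. A functional $\mu\colon\Lip\to\R$ is a continuous and rotation invariant valuation if and only if $\mu=\mu_K$ for an admissible $K$. Two admissible kernels $K,K'$ give the same valuation if and only if $K(\cdot,0)=K'(\cdot,0)$ and $K(s,\cdot)=K'(s,\cdot)$ for a.e.\ $s$.
\end{thm}

For instance, $u\mapsto\int|\nabla(u\vee0)|\,dx$ has the admissible kernel $r\one_{(0,\infty)}(s)$, and by the uniqueness statement it has no continuous kernel. So the representation \eqref{eq:K} always holds, but the question of \cite{CPTV2} has a negative answer if $K$ is required to be continuous.

For the second result, let $\gb u(x)=\nabla u(x)+u(x)x$ be the Euclidean gradient of the $1$-homogeneous extension of $u$. A \emph{symmetric tensor field} $A$ assigns to $x\in\sfe$ a symmetric endomorphism of $x^\perp$. An integrable field $A$ is \emph{divergence free} if $\int\langle A,\nabla Y\rangle\,dx=0$ for all smooth tangent vector fields $Y$, where $\nabla Y$ is the covariant derivative.

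\begin{thm}\label{thm:dot}
Let $n\ge2$. A functional $\mu\colon\Lip\to\R$ is a continuous and dot product invariant valuation if and only if
\begin{equation}\label{eq:dot}
\mu(u)=c+\int_\sfe\langle X,\gb u\rangle\,dx+\int_\sfe\left[(\tr A)\,u^2-\langle A\nabla u,\nabla u\rangle\right]dx,
\end{equation}
where $c\in\R$, $X\in L^1(\sfe;\R^n)$ satisfies $\int X\,dx=0$, and $A$ is an integrable, divergence free symmetric tensor field. The three summands and the field $A$ are determined by $\mu$.
\end{thm}

Averaging \eqref{eq:dot} over the orthogonal group turns $X$ into $c_1x$ and $A$ into $c_2\,\mathrm{Id}$, which gives back Theorem \ref{thm:old}. The proof of Theorem \ref{thm:dot} also contains an elementary proof of the degree bound of \cite{CKP}.

The third result needs no invariance, and its proof provides the starting point for Theorem \ref{thm:rot}. For $F\in C(\sfe\times\R^n)$ we put $I_F(u)=\int_\sfe F(x,\gb u(x))\,dx$.

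\begin{thm}\label{thm:approx}
A functional $\mu\colon\Lip\to\R$ is a continuous valuation if and only if there are $F_j\in C^\infty(\sfe\times\R^n)$ such that $I_{F_j}(u_j)\to\mu(u)$ whenever $u_j\xrightarrow[\tau]{}u$.
\end{thm}

The sequence $F_j$ cannot be replaced by one continuous integrand: in the example above, averaging such an integrand over rotations would give a continuous kernel. We have not been able to decide whether one Borel integrand always suffices when no invariance is assumed.

Section \ref{sec:prel} collects the tools. In section \ref{sec:approx} we cut a valuation into pieces living on small balls and prove Theorem \ref{thm:approx}. Theorems \ref{thm:rot} and \ref{thm:dot} are proved in sections \ref{sec:rot} and \ref{sec:dot}.

\section{Preliminaries}\label{sec:prel}

\subsection{Basic notions}
We write $|E|$ for the measure of a subset $E$ of $\sfe$ or of $\R$, and $B(x,r)$ for open balls in the geodesic distance. Integrals with no stated domain are over $\sfe$, and compact groups carry their Haar probability measure. We set $\ell_\xi(x)=\langle\xi,x\rangle$, so that $\gb\ell_\xi\equiv\xi$, and
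$$
\nl u=\max\{\|u\|_\infty,\|\nabla u\|_\infty\}.
$$
Bounded subsets of $\Lip$ are those bounded in this norm. The support function of a convex body $L\subset\R^n$ is $h_L=\max_{\xi\in L}\ell_\xi$. By the coarea formula,
\begin{equation}\label{eq:null}
\nabla u=0\ \text{ a.e.\ on }u^{-1}(E)\quad\text{whenever }E\subset\R\text{ and }|E|=0.
\end{equation}
In particular $\nabla u=\nabla v$ a.e.\ on $\{u=v\}$.

Following \cite{CPTV1}, $u_j\xrightarrow[\tau]{}u$ means that $(u_j)$ is bounded in $\Lip$, $u_j\to u$ uniformly, and $\nabla u_j\to\nabla u$ a.e. A functional is \emph{continuous} if it is continuous along such sequences. We write $u_j\to u$ when the last condition is relaxed to convergence of the gradients in $L^1$. Passing to subsequences shows that continuous functionals are continuous along these sequences too. The linear operations, the operations $\vee$ and $\wedge$, and the map $(u,g)\mapsto u\circ g$, $g\in\On(n)$, are jointly continuous for this convergence. A functional is \emph{rotation invariant} if $\mu(u\circ g)=\mu(u)$ for all $g\in\On(n)$.

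Since the gradients of $u$ and $v$ agree a.e.\ on $\{u=v\}$, every integral of a function of $(x,u,\nabla u)$ that is defined on all of $\Lip$ is a valuation. By dominated convergence, the valuations $I_F$ are continuous.

\subsection{Known results}
\begin{prop}[{\cite[Lemmas 2.6, 2.7, 3.5 and Proposition 3.1]{CPTV1}}]\label{prop:det}
Every Lipschitz function is the $\tau$-limit of a sequence in $C^\infty(\sfe)$. If $\mu$ is a continuous valuation on $\Lip$, then $L\mapsto\mu(h_L)$ is a valuation on convex bodies, continuous in the Hausdorff metric, and it determines $\mu$. In particular, $\mu$ is determined by its values at the support functions of polytopes.
\end{prop}

\begin{prop}[{\cite[Lemma 3.2]{CPTV2}}]\label{prop:bdd}
Every continuous valuation on $\Lip$ is bounded on bounded sets.
\end{prop}

Results of \cite{CPTV1,CPTV2} are numbered as in the arXiv versions. We also need two classical theorems.

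\begin{thm}[McMullen, {\cite[Section 6.3]{Schneider}}]\label{thm:McM}
If $\nu$ is a continuous, translation invariant valuation on the convex bodies of $\R^n$, then $\nu(\lambda_1L_1+\dots+\lambda_mL_m)$ is a polynomial of degree at most $n$ in $\lambda_1,\dots,\lambda_m\ge0$.
\end{thm}

\begin{thm}[Scorza-Dragoni, {\cite[Chapter VIII]{ET}}]\label{thm:SD}
If $K$ satisfies \textnormal{(K2)} and $M,\delta>0$, there is a compact $Z\subset[-M,M]$ with $|[-M,M]\setminus Z|<\delta$ such that the restriction of $K$ to $Z\times[0,M]$ is continuous.
\end{thm}

\subsection{Some remarks}\label{sec:rem}
The following additivity property is standard; compare \cite{TV,CPTV2}.

\begin{lem}\label{lem:add}
If $\mu$ is a valuation and $u,\varphi,\psi\in\Lip$ with $\varphi\psi=0$, then
$$
\mu(u+\varphi+\psi)+\mu(u)=\mu(u+\varphi)+\mu(u+\psi).
$$
\end{lem}
\begin{proof}
The valuation $V=\mu(u+\cdot)-\mu(u)$ vanishes at $0$, so $V(f)=V(f\vee0)+V(f\wedge0)$ for all $f$. The functions $\varphi\vee0$ and $\psi\vee0$ have maximum $(\varphi+\psi)\vee0$ and minimum $0$. Hence $V((\varphi+\psi)\vee0)=V(\varphi\vee0)+V(\psi\vee0)$. The same holds with $\wedge$ in place of $\vee$, and we add the two identities.
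\end{proof}

We now fix notation for partitions of unity. For $0<\eps<1/10$, let $x_1,\dots,x_N$ be a maximal $\eps$-separated subset of $\sfe$, and put $B_i=B(x_i,2\eps)$ and $B_i^*=B(x_i,4\eps)$. Choose smooth $\chi_i,\zeta_i\colon\sfe\to[0,1]$ with
$$
\sum_i\chi_i=1,\quad\supp\chi_i\subset B_i,\quad\zeta_i=1\text{ on }B_i,\quad\supp\zeta_i\subset B_i^*,\quad|\nabla\chi_i|+|\nabla\zeta_i|\le C/\eps.
$$
Each $B_i^*$ meets at most $C$ of the others. We can therefore split the indices into a bounded number of \emph{classes}, in each of which the balls $B_i^*$ are pairwise disjoint. Throughout, $C$ depends only on $n$, and $C_R$ depends only on $n$, $R$ and the valuation under consideration. Neither depends on $\eps$.

\section{Approximation}\label{sec:approx}

\subsection{Localisation of a valuation}
\begin{lem}\label{lem:loc}
Let $\mu$ be a continuous valuation. For every $\eps$ there are continuous functionals $\mu_1,\dots,\mu_N$ on $\Lip$ with the following properties.
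\begin{itemize}
\item[i)] $\mu(u)=\mu(0)+\sum_i\mu_i(u)$, and $\mu_i(u)$ depends only on the restriction of $u$ to $B_i$.
\item[ii)] If $\nl u\le R$, $\nl{v_i}\le R$ and $v_i(x_i)=u(x_i)$ for all $i$, then $\sum_i|\mu_i(v_i)-\mu_i(u)|\le C_R$.
\item[iii)] Fix $u$ and $R$, and let $\eps\to0$, with $v_i$ as in ii) depending on $\eps$. If $v_i=u$ on $B_i$ for all but $o(\eps^{1-n})$ indices, then the sum in ii) tends to $0$.
\end{itemize}
\end{lem}

\begin{proof}
For $k\in\Z$ and $0\le i\le N$ put $a_{k,i}=\eps(k+\chi_1+\dots+\chi_i)$. These functions form an increasing chain, with $a_{k,0}=\eps k$, $a_{k,N}=a_{k+1,0}$ and $|\nabla a_{k,i}|\le C$. For $i\ge1$ define
$$
[u]_{k,i}=(u\wedge a_{k,i})\vee a_{k,i-1},\qquad
\mu_i(u)=\sum_{k\in\Z}\big(\mu([u]_{k,i})-\mu([0]_{k,i})\big).
$$
If $m$ is an integer with $\eps m\ge\|u\|_\infty$, only the terms with $-m\le k<m$ can be nonzero. Hence $\mu_i$ is well defined and continuous. Outside $B_i$ we have $[u]_{k,i}=a_{k,i}$, so $\mu_i(u)$ depends only on $u|_{B_i}$. The valuation property gives
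$$
\mu([u]_{k,i})-\mu(a_{k,i-1})=\mu(u\wedge a_{k,i})-\mu(u\wedge a_{k,i-1}).
$$
Summed over $i$ and $-m\le k<m$, the right hand side telescopes to $\mu(u)-\mu(-\eps m)$. Subtracting the same identity for $u=0$ proves i).

Let $u$ and $v_i$ be as in ii). On $B_i^*$ both differ from $u(x_i)$ by at most $4R\eps$. So $[v_i]_{k,i}=[u]_{k,i}$ unless $|\eps k-u(x_i)|\le(4R+1)\eps$, which leaves at most $C_R$ values of $k$ for each $i$. For such a $k$ put
$$
w=[v_i]_{k,i},\qquad w'=[u]_{k,i},\qquad\varphi=\zeta_i(w-u),\qquad\varphi'=\zeta_i(w'-u).
$$
The function $w-w'=\varphi-\varphi'$ vanishes outside $B_i$, while $u+\varphi'-w'$ vanishes on $B_i$. Lemma \ref{lem:add}, applied at $w'$ to these two functions, gives
$$
\mu(w)-\mu(w')=\mu(u+\varphi)-\mu(u+\varphi').
$$
Since $|w-u|,|w'-u|\le C_R\eps$ on $B_i^*$, the functions $\varphi$ and $\varphi'$ are bounded by $C_R\eps$, and their gradients by $C_R$.

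Therefore the sum in ii) is bounded by at most $C_R$ sums of the form $\sum_{i\in I}|\mu(u+\varphi_i)-\mu(u)|$. Here $I$ lies in one class and contains only indices with $v_i|_{B_i}\ne u|_{B_i}$, and $\varphi_i$ is supported in $B_i^*$ and obeys the bounds above. After splitting $I$ in two, we may assume that the differences $\mu(u+\varphi_i)-\mu(u)$ have the same sign. By Lemma \ref{lem:add} the sum then equals $|\mu(u+\Phi)-\mu(u)|$, where $\Phi=\sum_{i\in I}\varphi_i$ satisfies $\|\Phi\|_\infty\le C_R\eps$ and $\|\nabla\Phi\|_\infty\le C_R$.

Proposition \ref{prop:bdd} now gives ii). In the situation of iii) we also have $|\supp\Phi|\to0$. Thus $u+\Phi\to u$, and iii) follows from the continuity of $\mu$.
\end{proof}

We next combine the pieces into a signed measure on $\sfe\times\R^n$:
$$
T_\eps(\phi)=\sum_i\int_{\R^n}\mu_i(\ell_\xi)\,\phi(x_i,\xi)\,d\xi,\qquad\phi\in C_c(\sfe\times\R^n).
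$$

\begin{lem}\label{lem:T}
Let $\phi\in C^1(\sfe\times\R^n)$ vanish for $|\xi|\ge R$, and assume that $\int_{\R^n}\phi(x,\xi)\,d\xi=0$ for every $x$. Then $|T_\eps(\phi)|\le C_R\|\phi\|_{C^1}$.
\end{lem}

\begin{proof}
Put $\psi(x,s)=\int_{x^\perp}\phi(x,sx+p)\,dp$. Then $\|\psi\|_{C^1}\le C_R\|\phi\|_{C^1}$, the function $\psi$ vanishes for $|s|\ge R$, and $\int_\R\psi(x,s)\,ds=0$. We identify real numbers with constant functions. Lemma \ref{lem:loc} ii) with $u=s\in[-R,R]$ gives
$$
\sum_i\max\big\{|\mu_i(\ell_\xi)-\mu_i(s)|:\ |\xi|\le R,\ \langle\xi,x_i\rangle=s\big\}\le C_R.
$$
By Fubini's theorem, $T_\eps(\phi)$ differs by at most $C_R\|\phi\|_\infty$ from
$$
T'=\sum_i\int_{-R}^R\mu_i(s)\,\psi(x_i,s)\,ds.
$$
By scaling, it suffices to show that $|T'|\le C_R$ when $|\psi|\le1/2$ and $|\nabla_x\psi|\le1/2$.

In that case, for each $x$ the map $s\mapsto s+\int_{-R}^s\psi(x,\sigma)\,d\sigma$ is an increasing diffeomorphism of $[-R,R]$. Denote its inverse by $t\mapsto u_t(x)$. Implicit differentiation gives $\nl{u_t}\le2R$, and a change of variables gives
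$$
T'=\int_{-R}^R\sum_i\big(\mu_i(u_t(x_i))-\mu_i(t)\big)\,dt.
$$
By Lemma \ref{lem:loc} ii), applied to $u_t$ and the constants $v_i=u_t(x_i)$, the integrand is within $C_R$ of $\sum_i(\mu_i(u_t)-\mu_i(t))=\mu(u_t)-\mu(t)$. The latter is bounded by Proposition \ref{prop:bdd}.
\end{proof}

\subsection{Smoothed valuations are integral functionals}
Averaging over a group is a usual way to regularise a valuation; see \cite{Alesker,CKP}. For $\rho\in C_c^\infty(\On(n)\times\R^n)$ we define
$$
\mu^\rho(u)=\int_{\On(n)}\int_{\R^n}\mu(u\circ g+\ell_y)\,\rho(g,y)\,dy\,dg.
$$
This is a valuation, and it is continuous by Proposition \ref{prop:bdd} and dominated convergence.

\begin{prop}\label{prop:smooth}
For every continuous valuation $\mu$ and every such $\rho$ there is $F\in C^\infty(\sfe\times\R^n)$ with $\mu^\rho=I_F$.
\end{prop}

\begin{proof}
Let $\eps$ run through a sequence tending to $0$. Fix a polytope $P$, and consider $v=h_P\circ g+\ell_y=h_{g^{-1}P+y}$. For a.e.\ $g$, this function is differentiable at all the points $x_i$, and
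$$
\xi_i:=\gb v(x_i)=g^{-1}\gb h_P(gx_i)+y.
$$
We have $\ell_{\xi_i}(x_i)=v(x_i)$. Moreover $v=\ell_{\xi_i}$ on $B_i$, unless $B_i$ meets one of finitely many hyperplanes through the origin, and this happens for $O(\eps^{2-n})$ indices. By Lemma \ref{lem:loc},
$$
\sum_i\mu_i(\ell_{\xi_i})\longrightarrow\mu(v)-\mu(0),
$$
with a bound that is uniform for $(g,y)\in\supp\rho$. We integrate against $\rho$ and use $\xi=\xi_i$ as a variable in place of $y$:
\begin{equation}\label{eq:lim}
\mu^\rho(h_P)-\mu(0)\iint\rho=\lim_{\eps\to0}\sum_i\int_{\R^n}\mu_i(\ell_\xi)\int_{\On(n)}\rho\big(g,\xi-g^{-1}\gb h_P(gx_i)\big)\,dg\,d\xi.
\end{equation}

For $x\in\sfe$ choose $\gamma_x\in\On(n)$ with $\gamma_xe_n=x$, and let $\On(n-1)$ be the stabiliser of $e_n$. For $z\in\sfe$ and $\eta\in\R^n$ define
$$
\phi_{z,\eta}(x,\xi)=\int_{\On(n-1)}\rho\big(\gamma_zh\gamma_x^{-1},\ \xi-\gamma_xh^{-1}\gamma_z^{-1}\eta\big)\,dh.
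$$
This does not depend on the choice of $\gamma$, and locally $\gamma$ can be chosen smooth. Hence $\phi_{z,\eta}(x,\xi)$ is smooth in all four variables.

For fixed $x$, the map $(z,h)\mapsto g=\gamma_zh\gamma_x^{-1}$ carries $dz\,dh$ to $dg$, and $gx=z$. So the sum in \eqref{eq:lim} equals $\int T_\eps(\phi_{z,\gb h_P(z)})\,dz$. Subtracting the case $P=\{0\}$, we obtain
$$
\mu^\rho(h_P)-\mu^\rho(0)=\lim_{\eps\to0}I_{F_\eps}(h_P),\qquad\text{where }F_\eps(z,\eta)=T_\eps(\phi_{z,\eta}-\phi_{z,0}).
$$

The test function $\phi_{z,\eta}-\phi_{z,0}$ has integral zero in $\xi$, and so do all its derivatives with respect to $(z,\eta)$. Their supports and $C^1$ norms are bounded for bounded $\eta$. By Lemma \ref{lem:T}, every derivative of $F_\eps$ is locally bounded, uniformly in $\eps$. A subsequence, which does not depend on $P$, therefore converges locally uniformly to a smooth function $F_0$.

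With $F=F_0+\mu^\rho(0)$, the continuous valuations $\mu^\rho$ and $I_F$ agree at every $h_P$. They are equal by Proposition \ref{prop:det}.
\end{proof}

\subsection{Proof of the approximation result}
\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $\mu$ be a continuous valuation. Take smooth probability densities $\rho_j$ whose supports shrink to $(\mathrm{Id},0)$, and write $\mu^{\rho_j}=I_{F_j}$ by Proposition \ref{prop:smooth}. If $u_j\xrightarrow[\tau]{}u$ and $(g_j,y_j)\in\supp\rho_j$, then $u_j\circ g_j+\ell_{y_j}\to u$. Hence
$$
|I_{F_j}(u_j)-\mu(u)|\le\max_{(g,y)\in\supp\rho_j}|\mu(u_j\circ g+\ell_y)-\mu(u)|\longrightarrow0.
$$

Conversely, let $F_j$ be as in the statement. Then $\mu$ is a pointwise limit of valuations, hence a valuation. Given $u_k\xrightarrow[\tau]{}u$, choose $j_1<j_2<\cdots$ with $|I_{F_{j_k}}(u_k)-\mu(u_k)|<1/k$. Applying the hypothesis to the sequence $v_j=u_k$, $j_k\le j<j_{k+1}$, we get $\mu(u_k)\to\mu(u)$.
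\end{proof}

\section{Characterisation of rotation invariant valuations}\label{sec:rot}

\subsection{Admissible kernels give continuous valuations}
The next statement is related to the theorem of Marcus and Mizel \cite{MM} that superposition with a Lipschitz function is continuous on Sobolev spaces.

\begin{prop}\label{prop:suff}
If $K$ is admissible, then $\mu_K$ is a continuous and rotation invariant valuation.
\end{prop}

\begin{proof}
By (K1) and (K2), $K$ is Borel and $\mu_K$ is well defined, so only continuity needs proof. Let $u_j\xrightarrow[\tau]{}u$, with $\nl{u_j},\nl u<M$, and let $|K|\le b$ on $[-M,M]\times[0,M]$. On $\{\nabla u=0\}$ the integrands converge a.e.\ by (K3), so the integrals over this set converge. It remains to treat $\Omega=\{\nabla u\ne0\}$.

Fix $\eta>0$. Approximating $\one_{\{|\nabla u|>t\}}\nabla u/|\nabla u|^2$ in $L^1$, for small $t>0$, we find a smooth tangent field $Y$ such that
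$$
\int|\langle\nabla v,Y\rangle-\one_\Omega|\,dx<\eta
$$
for $v=u$. The same inequality then holds for $v=u_j$ with $j$ large. Apply Theorem \ref{thm:SD} with $\delta=\eta/(1+\|\dv Y\|_1)$. Put $U=(-M,M)\setminus Z$ and $G(s)=|U\cap(-\infty,s)|$, so that $0\le G\le\delta$. By the chain rule and \eqref{eq:null}, $\nabla(G\circ v)=\one_U(v)\nabla v$ a.e. For the functions $v$ above we obtain
$$
|\Omega\cap\{v\in U\}|\le\eta+\int\one_U(v)\langle\nabla v,Y\rangle\,dx=\eta-\int G(v)\dv Y\,dx\le2\eta.
$$

Extend $K|_{Z\times[0,M]}$ to a continuous function $K'$ with $|K'|\le b$. Replacing $K$ by $K'$ changes $\int_\Omega K(v,|\nabla v|)\,dx$ by at most $4b\eta$. For $K'$ the integrals converge as $j\to\infty$. Hence $\limsup_j|\mu_K(u_j)-\mu_K(u)|\le8b\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Construction of the kernel}
Let $\theta(x)=\dist(x,e_1)$. The law of $\theta$ on $[0,\pi]$ has density $w(t)=c_n\sin^{n-2}t$. For $s\in\R$, $r\ge0$ and $0<h\le1$ we use the zigzag function
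$$
z_{s,r,h}=s+r\dist(\theta,2h\Z).
$$
It takes values in $[s,s+rh]$, and $|\nabla z_{s,r,h}|=r$ a.e. For $r>0$ its law has density at most $C/(rh)$, since every value of $\dist(\cdot,2h\Z)$ is taken at most $C/h$ times on $[0,\pi]$. Consequently, if $r>0$ and $s$ is a Lebesgue point of a locally bounded Borel function $\kappa$, then
\begin{equation}\label{eq:zig}
\lim_{h\to0}\int\kappa(z_{s,r,h})\,dx=\kappa(s).
\end{equation}

In the rest of this paragraph $\mu$ is a continuous and rotation invariant valuation. We denote by $\mathcal D$ the set of $u\in\Lip$ such that $|\nabla u|$ is rational a.e. This set is closed under $\vee$.

\begin{lem}\label{lem:kappa}
There are Borel functions $\kappa_r\colon\R\to\R$, for rational $r\ge0$, such that $\kappa_0(s)=\mu(s)$, $|\kappa_r(s)|\le C_R$ for $|s|,r\le R$, and
\begin{equation}\label{eq:kappa}
\mu(u)=\int\kappa_{|\nabla u(x)|}(u(x))\,dx\qquad\text{for every }u\in\mathcal D.
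\end{equation}
\end{lem}

\begin{proof}
Take $\mu^{\rho_j}=I_{F_j}$ as in the proof of Theorem \ref{thm:approx}, and define the continuous kernels
$$
K_j(s,r)=\int_{\On(n)}F_j\big(ge_1,g(se_1+re_2)\big)\,dg.
$$
Since $\On(n)$ is transitive on orthonormal pairs, $\mu_{K_j}(u)=\int_{\On(n)}\mu^{\rho_j}(u\circ g)\,dg$. By Proposition \ref{prop:bdd}, the valuations $\mu_{K_j}$ are bounded on bounded sets uniformly in $j$. By dominated convergence and rotation invariance, they converge pointwise to $\mu$. In particular $K_j(s,0)\to\mu(s)$. Since $K_j(s,r)=\lim_{h\to0}\mu_{K_j}(z_{s,r,h})$, we also have $|K_j(s,r)|\le C_R$ for $|s|,r\le R$.

Pass to a subsequence such that, for every rational $r>0$, the functions $K_j(\cdot,r)$ converge weakly$^*$ in $L^\infty$ of every bounded interval. Let $\kappa_r$ be a Borel version of the limit which satisfies the stated bounds everywhere.

Let $u\in\mathcal D$ and let $r>0$ be rational. By \eqref{eq:null}, the image under $u$ of the measure $\one_{\{|\nabla u|=r\}}dx$ has an integrable density with bounded support. Hence
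$$
\int_{\{|\nabla u|=r\}}K_j(u,r)\,dx\longrightarrow\int_{\{|\nabla u|=r\}}\kappa_r(u)\,dx.
$$
For $r=0$ the same holds by dominated convergence. The uniform bounds allow us to sum over $r$, and \eqref{eq:kappa} follows.
\end{proof}

The next step adapts an argument familiar from the representation of local functionals \cite{DO,BDM}: a failure of continuity on a set of positive measure is detected by a measurable selection.

\begin{lem}\label{lem:cara}
For a.e.\ $s$, the function $r\mapsto\kappa_r(s)$ is uniformly continuous on $\Q\cap[a,b]$ for all rational $0<a<b$.
\end{lem}

\begin{proof}
Fix rational numbers $0<a<b$ and $\eta>0$. Let $J(s)$ be the set of $r\in[a,b]$ such that every neighbourhood of $r$ contains $q,q'\in\Q\cap[a,b]$ with $\kappa_q(s)-\kappa_{q'}(s)>\eta$. This set is compact. It suffices to show that $E=\{s:J(s)\ne\emptyset\}$ is a null set.

By compactness, for $t\in[a,b]$ we have
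$$
\{s:J(s)\cap[a,t]\ne\emptyset\}=\bigcap_{m\ge1}\bigcup_{q,q'}\{\kappa_q-\kappa_{q'}>\eta\},
$$
where the union is over $q,q'\in\Q\cap[a,b]$ with $q<t+1/m$ and $|q-q'|<1/m$. So $E$ is Borel, and $r(s)=\min J(s)$ is a Borel function on $E$. Enumerate the pairs of rationals in $[a,b]$. For $s\in E$, let $(q_m(s),q_m'(s))$ be the first pair whose entries are within $1/m$ of $r(s)$ and satisfy $\kappa_{q_m(s)}(s)-\kappa_{q_m'(s)}(s)>\eta$. For $s\notin E$ put $q_m(s)=q_m'(s)=r(s)=a$. These functions are Borel, and $q_m,q_m'\to r$ uniformly.

Fix an interval $[\alpha,\beta]$ of length at most $a$. For a Borel function $q\colon[\alpha,\beta]\to[a,b]$ define
$$
\theta_q(s)=1+\int_\alpha^s\frac{dt}{q(t)}\in[1,2].
$$
Let $U_q\colon[0,\pi]\to[\alpha,\beta]$ be the inverse of $\theta_q$, extended by the constant values $\alpha$ and $\beta$, and put $u_q=U_q\circ\theta$. Then $U_q'=q(U_q)$ a.e.\ on $[1,\theta_q(\beta)]$. If $q$ takes rational values, then $u_q\in\mathcal D$, and \eqref{eq:kappa} reads
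\begin{equation}\label{eq:zonal}
\mu(u_q)=\kappa_0(\alpha)\int_0^1w\,dt+\kappa_0(\beta)\int_{\theta_q(\beta)}^\pi w\,dt+\int_\alpha^\beta\kappa_{q(s)}(s)\,\frac{w(\theta_q(s))}{q(s)}\,ds.
\end{equation}

As $m\to\infty$, we have $\theta_{q_m}\to\theta_r$ and $U_{q_m}\to U_r$ uniformly. The derivatives $U_{q_m}'$ are bounded by $b$, so they converge weakly in $L^2$ to $U_r'$. The convergence is strong, because
$$
\int_0^\pi(U_{q_m}')^2\,dt=\int_\alpha^\beta q_m\,ds\longrightarrow\int_\alpha^\beta r\,ds=\int_0^\pi(U_r')^2\,dt.
$$
Thus $u_{q_m}\to u_r$, and likewise $u_{q_m'}\to u_r$. It follows that $\mu(u_{q_m})-\mu(u_{q_m'})\to0$. On the other hand, by \eqref{eq:zonal} and the bounds on $\kappa$, this difference equals
$$
o(1)+\int_\alpha^\beta\big(\kappa_{q_m(s)}(s)-\kappa_{q_m'(s)}(s)\big)\frac{w(\theta_r(s))}{r(s)}\,ds\ \ge\ o(1)+\frac\eta b\,|E\cap[\alpha,\beta]|\,\min_{[1,2]}w.
$$
Hence $|E\cap[\alpha,\beta]|=0$. Since the interval was arbitrary, $|E|=0$.
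\end{proof}

\subsection{Proof of the characterisation result}
\begin{proof}[Proof of Theorem \ref{thm:rot}]
One implication is Proposition \ref{prop:suff}. For the other, let $\mu$ be a continuous and rotation invariant valuation. Choose a Borel null set $E_0\subset\R$ such that every $s\notin E_0$ satisfies the conclusion of Lemma \ref{lem:cara} and is a Lebesgue point of every $\kappa_r$. For $s\notin E_0$, let $K(s,\cdot)$ be the continuous extension of $r\mapsto\kappa_r(s)$ to $(0,\infty)$. If $s\in E_0$ or $r=0$, put $K(s,r)=\mu(s)$. Then (K1) holds, $K(\cdot,r)$ is Borel, and $K(s,\cdot)$ is continuous on $(0,\infty)$.

We check (K3), which also completes the verification of (K2). Given $s_0\in\R$ and $\eta>0$, choose $\delta>0$ such that $|\mu(v)-\mu(s_0)|\le\eta$ whenever $\nl{v-s_0}<\delta$. Let $|s-s_0|+r<\delta$. If $s\notin E_0$ and $r>0$ is rational, then \eqref{eq:zig} and \eqref{eq:kappa} give $K(s,r)=\lim_{h\to0}\mu(z_{s,r,h})$. Since $\nl{z_{s,r,h}-s_0}<\delta$, we get
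$$
|K(s,r)-K(s_0,0)|\le\eta.
$$
This extends to irrational $r$ by continuity, and it is immediate if $s\in E_0$ or $r=0$. So $K$ is admissible, and $\mu_K$ is a continuous valuation by Proposition \ref{prop:suff}.

By \eqref{eq:kappa} and \eqref{eq:null}, $\mu=\mu_K$ on $\mathcal D$. For $\xi\ne0$ we have $\ell_\xi=|\xi|\cos\dist(\cdot,\xi/|\xi|)$. Approximating the derivative of $|\xi|\cos t$ uniformly by step functions with rational values, we see that $\ell_\xi$ is a limit of functions in $\mathcal D$. The same is then true of finite maxima of linear functions, that is, of support functions of polytopes. By continuity and Proposition \ref{prop:det}, $\mu=\mu_K$ on $\Lip$.

Finally, suppose that $\mu_K=\mu_{K'}$ with $K$ and $K'$ admissible. Testing on constants gives $K(\cdot,0)=K'(\cdot,0)$. By \eqref{eq:zig}, $K(\cdot,r)=K'(\cdot,r)$ a.e.\ for each rational $r>0$. Then (K2) gives $K(s,\cdot)=K'(s,\cdot)$ for a.e.\ $s$. The converse follows from \eqref{eq:null}.
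\end{proof}

\begin{rmk}
For $n\ge3$ the group $\mathbf{SO}(n)$ is transitive on orthonormal pairs, so it can replace $\On(n)$ in the definition of $K_j$. In these dimensions, Theorem \ref{thm:rot} therefore holds with invariance under $\mathbf{SO}(n)$ only.
\end{rmk}

\section{Characterisation of dot product invariant valuations}\label{sec:dot}

Until the final proof, $\mu$ is a continuous and dot product invariant valuation. For smooth $u$ we set $D^2u=\nabla^2u+u\,\mathrm{Id}$, where $\nabla^2$ is the spherical Hessian. Note that $D^2\ell_\xi=0$.

\subsection{Reduction to degree two}
Write $\Delta_v\mu=\mu(\cdot+v)-\mu$. If $v_0,\dots,v_n$ are support functions, then $\Delta_{v_0}\cdots\Delta_{v_n}\mu$ is a continuous valuation. It vanishes on support functions by Theorem \ref{thm:McM}, hence everywhere by Proposition \ref{prop:det}.

For a continuous functional $\Psi$, the set $\{v:\Delta_v\Psi\equiv0\}$ is an additive group, closed under limits of sequences. Every smooth function is a difference of support functions. So if this group contains the support functions, it is all of $\Lip$. Applying this to each $v_i$ in turn, we find that all differences of $\mu$ of order $n+1$ vanish.

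Let $k\ge2$ be the least integer such that all differences of order $k+1$ vanish. Then
$$
Q(v_1,\dots,v_k)=\Delta_{v_1}\cdots\Delta_{v_k}\mu
$$
is a constant. As a function of $v_1,\dots,v_k$ it is symmetric, additive in each variable and jointly continuous. Hence it is multilinear and bounded with respect to $\nl\cdot$. By dot product invariance and Lemma \ref{lem:add},
\begin{equation}\label{eq:Q}
Q(v_1,\dots,v_k)=0\quad\text{if some $v_i$ is linear, or if $v_iv_j=0$ for some $i\ne j$.}
\end{equation}

With the notation of paragraph \ref{sec:rem}, for smooth $u$ we put $u^{(i)}=\zeta_i\,(u-\ell_{\gb u(x_i)})$. The function $u-\ell_{\gb u(x_i)}$ and its gradient vanish at $x_i$, and its Hessian there is $D^2u(x_i)$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\nl{u^{(i)}}\le C\eps|D^2u(x_i)|+C\eps^2\|u\|_{C^3}.
\end{equation}
On $B_i$, the function $u-u^{(i)}$ is linear. By \eqref{eq:Q}, an argument $u$ of $Q$ may therefore be replaced by $u^{(i)}$ whenever another argument is supported in $B_i$.

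\begin{lem}\label{lem:deg}
We have $k=2$.
\end{lem}

\begin{proof}
Suppose that $k\ge3$, and let $v_1,\dots,v_k$ be smooth. Then
$$
Q(v_1,\dots,v_k)=\sum_iQ\big(v_1^{(i)},v_2^{(i)},\chi_iv_3,v_4,\dots,v_k\big).
$$
By \eqref{eq:Q}, the sum over one class $I$ equals
$$
Q\Big(\sum_{i\in I}v_1^{(i)},\ \sum_{i\in I}v_2^{(i)},\ \sum_{i\in I}\chi_iv_3,\ v_4,\dots,v_k\Big).
$$
The first three arguments have norms $O(\eps)$, $O(\eps)$ and $O(\eps^{-1})$, so this is $O(\eps)$. Letting $\eps\to0$, we see that $Q$ vanishes on smooth functions, and hence on all functions by density. This contradicts the minimality of $k$.
\end{proof}

\subsection{The quadratic part}
\begin{lem}\label{lem:A}
There is an integrable, divergence free symmetric tensor field $A$ such that
$$
Q(u,\varphi)=2\int\varphi\,\langle A,D^2u\rangle\,dx\qquad\text{for all }u,\varphi\in C^\infty(\sfe).
$$
\end{lem}

\begin{proof}
For $t>0$ let
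$$
\omega(t)=\sup\big\{|Q(v,v')|:\ \nl v,\nl{v'}\le1,\ |\supp v\cup\supp v'|\le t\big\}.
$$
A bounded sequence in $\Lip$ whose supports have measure tending to zero converges to $0$. Hence $\omega$ is bounded and $\omega(t)\to0$ as $t\to0$.

Consider a finite sum $\Theta=\sum_\alpha\varphi_\alpha D^2u_\alpha$ with $\varphi_\alpha$ and $u_\alpha$ smooth. We claim that
\begin{equation}\label{eq:claim}
\Big|\sum_\alpha Q(u_\alpha,\varphi_\alpha)\Big|\le C\,\omega(t)\,\|\Theta\|_\infty\qquad\text{whenever }|\supp\Theta|<t.
\end{equation}
The sum on the left equals $\sum_i\sum_\alpha Q(u_\alpha^{(i)},\chi_i\varphi_\alpha)$. We estimate it class by class, as in Lemma \ref{lem:deg}. Since $\nl{\chi_i(\varphi_\alpha-\varphi_\alpha(x_i))}=O(1)$ and $\nl{u_\alpha^{(i)}}=O(\eps)$, we get
$$
\sum_\alpha Q(u_\alpha,\varphi_\alpha)=\sum_iQ(w_i,\chi_i)+O(\eps),\qquad w_i=\Big(\sum_\alpha\varphi_\alpha(x_i)\,u_\alpha\Big)^{(i)}.
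$$
By \eqref{eq:taylor}, $\nl{w_i}\le C\eps|\Theta(x_i)|+O(\eps^2)$. So the indices with $x_i\notin\supp\Theta$ contribute $O(\eps^2\cdot\eps^{-1})$. The remaining indices of one class contribute $Q(\eps^{-1}\sum w_i,\eps\sum\chi_i)$. The two arguments have norms at most $C\|\Theta\|_\infty+O(\eps)$ and $C$. They are supported in the $4\eps$-neighbourhood of $\supp\Theta$, whose measure is less than $t$ for small $\eps$. Letting $\eps\to0$ proves \eqref{eq:claim}.

At any given point, $D^2u$ can be any symmetric tensor. Using local frames of the form $D^2u_\alpha$ and a partition of unity, we can therefore write every smooth symmetric tensor field as a sum $\Theta$ of the above type. By \eqref{eq:claim}, the map $\Theta\mapsto\sum_\alpha Q(u_\alpha,\varphi_\alpha)$ is well defined, linear and bounded in the supremum norm. By the Riesz theorem it is given by a tensor-valued measure. Again by \eqref{eq:claim}, the total variation of this measure on an open set of measure less than $t$ is at most $C\omega(t)$. The measure is thus absolutely continuous, and we call its density $2A$.

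It remains to show that $A$ is divergence free. Since $A$ and $Q$ are symmetric,
$$
\int\langle A,\nabla(\varphi\nabla u-u\nabla\varphi)\rangle\,dx=\int\langle A,\varphi D^2u-uD^2\varphi\rangle\,dx=0.
$$
The same identity for the pair $(u\varphi,1)$ in place of $(u,\varphi)$ reads $\int\langle A,\nabla(\varphi\nabla u+u\nabla\varphi)\rangle\,dx=0$. Adding the two, we get $\int\langle A,\nabla Y\rangle\,dx=0$ for $Y=\varphi\nabla u$. This suffices, because every smooth tangent field can be written as $Y=\sum_j\langle Y,e_j\rangle\nabla\ell_{e_j}$.
\end{proof}

\subsection{Proof of the characterisation result}
\begin{proof}[Proof of Theorem \ref{thm:dot}]
For an integrable, divergence free symmetric tensor field $A$, put
$$
q_A(u,\varphi)=\int\left[(\tr A)\,u\varphi-\langle A\nabla u,\nabla\varphi\rangle\right]dx.
$$
This bilinear form is jointly continuous on $\Lip$. Testing the divergence condition with $Y=\varphi\nabla u$ gives
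\begin{equation}\label{eq:qA}
q_A(u,\varphi)=\int\varphi\,\langle A,D^2u\rangle\,dx\qquad\text{for smooth }u,\varphi.
\end{equation}
In particular $q_A(\ell_\xi,\cdot)=0$, by density. Also $\int\langle X,\gb\ell_\xi\rangle\,dx=\langle\int X\,dx,\xi\rangle$. Hence \eqref{eq:dot} defines a dot product invariant valuation, which is continuous by dominated convergence. Its three summands have different degrees of homogeneity, so they are determined by $\mu$. By polarisation and \eqref{eq:qA}, so is $A$.

Conversely, let $\mu$ be a continuous and dot product invariant valuation. By Lemmas \ref{lem:deg} and \ref{lem:A}, formula \eqref{eq:qA} and density, $Q=2q_A$ on $\Lip\times\Lip$. Since $Q(u,v)=\mu(u+v)-\mu(u)-\mu(v)+\mu(0)$, the functional
$$
\Lambda(u)=\mu(u)-\mu(0)-q_A(u,u)
$$
is additive. It is continuous, hence linear, and it vanishes on linear functions. We may assume that $\Lambda(u_0)=1$ for some $u_0$, since otherwise we take $X=0$.

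Consider the subspace $W=\{\gb u:\Lambda(u)=0\}$ of $L^\infty(\sfe;\R^n)$. Suppose that a bounded sequence $\gb u_j\in W$ converges weakly$^*$ to $V$. By Mazur's lemma, after taking convex combinations, we may assume that it converges in $L^2$. The functions $u_j=\langle\gb u_j,x\rangle$ are bounded in $\Lip$ and converge in $L^2$. Thus $u_j\to u$ for some $u\in\Lip$, with $\gb u=V$ and $\Lambda(u)=0$. The weak$^*$ topology is metrisable on bounded sets, so the Krein--\v Smulian theorem shows that $W$ is weakly$^*$ closed.

Since $\gb u_0\notin W$, the Hahn--Banach theorem provides $X\in L^1(\sfe;\R^n)$ which annihilates $W$ and satisfies $\int\langle X,\gb u_0\rangle\,dx=1$. Then $\Lambda(u)=\int\langle X,\gb u\rangle\,dx$ for every $u$. Taking $u=\ell_\xi$ gives $\int X\,dx=0$, and \eqref{eq:dot} holds with $c=\mu(0)$.
\end{proof}

\end{document}
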